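\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\dA}{dA}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dasc}{dasc}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Counting the permutations and posets\\ associated with difference ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
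\maketitle

\begin{abstract}
Dukes and Sagan injected the $d$-ascent sequences of length $n$ into the permutations avoiding a bivincular pattern $\si_{d+3}$, and into the factorial posets avoiding a labeled poset $P_{d+3}$. They asked for the limiting proportion of each codomain which is covered when $d\ge2$. We show that both limits are zero and find the rates, which are quite different. The permutations number $n!\,(6/\pi^2)^n\,n^{(D_d/2)\log n+O(1)}$, where $D_d=\sum_{f\ge0}\#\Av_f(12\ldots d)/f!$. The posets number $n!\,(\ga_d+o(1))^n$, where $\ga_d$ is given by a variational formula and is strictly larger than the constant $6/\pi^2$ of the Fishburn numbers. We also prove that $1-\ga_d\sim 2/d$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and fix an integer $d\ge1$. A {\em $d$-ascent} of a sequence $\al=a_1\ldots a_n$ of nonnegative integers is an index $k$ with $a_{k+1}>a_k-d$, and $\dasc\al$ is the number of these. The set $\dA_n$ of {\em $d$-ascent sequences} consists of those $\al$ with
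\begin{enumerate}
\item[(d1)] $a_1=0$, and
\item[(d2)] $a_{k+1}\le 1+\dasc(a_1\ldots a_k)$ for $k\in[n-1]$.
\end{enumerate}
Dukes and Sagan~\cite{DS} introduced them as a common extension of the ascent sequences of Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK}, which would be the case $d=0$, and the weak ascent sequences of B\'enyi, Claesson and Dukes~\cite{BCD}, which are the case $d=1$.

They compared $\dA_n$ with two other families. A copy of the bivincular pattern $\si_{d+3}$ in a permutation is a subsequence $x,x',x_1,\ldots,x_d,x-1$ in which $x,x'$ are adjacent and $x_1<\cdots<x_d<x-1<x<x'$. For instance, $45123$ contains $\si_5$ and $45213$ does not. A poset $P$ on $[n]$ is {\em factorial}~\cite{CL} if $i<j<_Pk$ implies $i<_Pk$. A copy of the special poset $P_{d+3}$ is a chain $i_1<_P\cdots<_Pi_{d+2}$ together with the element $i_{d+1}+1<i_{d+2}$, which must be incomparable with the whole chain. We use $\Av_n$ for the permutations, or factorial posets, on $[n]$ having no copy of the given object.

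\begin{thm}[{\cite[Theorems 4.2 and 5.1]{DS}}]
\label{DSthm}
For $d\ge1$ we have
$$
\#\dA_n\le\#\Av_n(\si_{d+3})\quad\text{and}\quad\#\dA_n\le\#\Av_n(P_{d+3}).
$$
\end{thm}

Both are equalities for $d=1$ by~\cite{BCD}. For $d\ge2$, Zang and Zhou~\cite{ZZ} described subsets of the two avoidance classes which are in bijection with $\dA_n$, and Cerbai, Claesson and Sagan~\cite{CCS} obtained the subset of permutations from modified $d$-ascent sequences. These results do not say how large the classes themselves are. In particular, they leave open whether the ratios of the two sides in Theorem~\ref{DSthm} converge, and to what~\cite[Question 8.4(a),(c)]{DS}. For ordinary ascent sequences, work of Zagier~\cite{Zag} together with~\cite{BMCDK} shows that the count has order $n!\,(6/\pi^2)^n\sqrt n$, and Hwang and Jin~\cite{HJ} have treated many related families. Those analyses start from explicit generating functions, which we do not have here.

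We answer the question and determine the rate of convergence in both cases. Let
$$
D_d=\sum_{f\ge0}\frac{\#\Av_f(12\ldots d)}{f!}.
$$
So $D_1=1$, $D_2=e$ and $D_3=5.09\ldots$. The first $d$ terms of the sum equal $1$, whence $D_d>d$ for $d\ge2$.

\begin{thm}
\label{main}
Fix $d\ge2$. As $n\to\infty$ we have
$$
\frac{\#\dA_n}{\#\Av_n(\si_{d+3})}=\exp\Big(-\frac{D_d-d}{2}\log^2n+O(\log n)\Big)
$$
and
$$
\frac{\#\dA_n}{\#\Av_n(P_{d+3})}=\Big(\frac{6}{\pi^2\ga_d}+o(1)\Big)^n,
$$
where $\ga_d$ is the constant of Theorem~\ref{PosThm}, which satisfies $6/\pi^2<\ga_d<1$.
\end{thm}

This is immediate from Theorems~\ref{PerThm} and~\ref{PosThm}, which estimate the avoidance classes themselves. In Section~\ref{per} we reduce the count of permutations to an upper and a lower bound for certain ordered set partitions. These bounds are proved in Sections~\ref{dia} and~\ref{ske}. Section~\ref{pos} deals with posets and can be read independently. Section~\ref{coq} records what remains open.

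Logarithms are natural, and implied constants may depend on $d$ except when $d\to\infty$. We put $\zeta=\pi^2/6$. For $0<x<1$, let $v(x)$ be the positive solution of $x=v/(e^v-1)$. This function is decreasing, and
\begin{equation}
\label{vfacts}
v(x)\ge\log\frac1x,\qquad v(x)\sim\log\frac1x\ \text{ as }x\to0,\qquad
\int_0^1v(x)\,dx=\int_0^\infty\frac{t\,dt}{e^t-1}=\zeta .
\end{equation}

\section{Permutations}
\label{per}

Our result on permutations is the first formula below. The second comes from the same argument and supplies the numerators in Theorem~\ref{main}.

\begin{thm}
\label{PerThm}
For fixed $d\ge1$,
$$
\#\Av_n(\si_{d+3})=n!\,\zeta^{-n}\,n^{(D_d/2)\log n+O(1)}
\quad\text{and}\quad
\#\dA_n=n!\,\zeta^{-n}\,n^{(d/2)\log n+O(1)}.
$$
\end{thm}

To treat both at once, let $\cC$ be the set of permutations avoiding $12\ldots d$ in the first case, and the set of permutations of length less than $d$ in the second. Either way $\cC$ is closed under taking patterns and its members avoid $12\ldots d$. Let $\cC_f$ consist of its members of length $f$, and put
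$$
D=\sum_{f\ge0}\#\cC_f/f!,
$$
which is $D_d$ or $d$, respectively.

A {\em history} $\be$ of length $|\be|=n$ is an ordered set partition of $[n]$. We picture it as a row of {\em stacks}, each with its largest entry on top, built by adding $1,\ldots,n$ in turn. At {\em step $t$} the entry $t$ either {\em opens} a new stack somewhere in the row or is {\em pushed} onto an old one. The {\em level} of the step is one more than the number of stacks before it. Let $p_t$ be the position of the stack of $t$ just after step $t$. The step is a {\em rise} if $p_t>p_{t-1}$. If $p_t\le p_{t-1}$ and $t$ opens a stack then the step is {\em special}, and its {\em window} is the list of the $p_{t-1}-p_t$ stacks which at that moment lie strictly between those of $t$ and $t-1$.

Let $\cU_m$ be the set of histories with $m$ stacks such that
\begin{enumerate}
\item[(U1)] every rise opens a stack, and
\item[(U2)] at each special step, the tops of the window form a pattern in $\cC$.
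\end{enumerate}
Given nonnegative integers $M_N$, let $\cL_m\subseteq\cU_m$ consist of the histories with $m$ stacks such that
\begin{enumerate}
\item[(L1)] a step $t\ge2$ of level $N$ opens a stack if and only if $p_t\ge p_{t-1}-M_N$, and
\item[(L2)] at each special step, the window consists of singletons forming a pattern in $\cC$.
\end{enumerate}

Call an entry $x$ of a permutation {\em blocked} if it is to the left of $x-1$ and the entries between them which are less than $x$ contain $12\ldots d$. By an {\em object} we mean a $\si_{d+3}$-avoiding permutation or a $d$-ascent sequence, according to the case. It is {\em extended} by inserting a new maximum or appending a letter. The next encoding follows the active sites of~\cite{BMCDK,DS,ZZ} and the modified sequences of~\cite{CCS}.

\begin{lem}
\label{enc}
There are length-preserving injections from the objects to $\bigcup_m\cU_m$ and from $\cL_m$ to the objects. An object in the image of $\cL_m$ can be extended $r$ times in at least $m^r$ ways.
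\end{lem}
\begin{proof}
For sequences use $p_t=a_t+1$, and let $t\ge2$ open a stack when $t-1$ is a $d$-ascent. Conversely, in a member of $\cL_m$ every opening step $t\ge2$ gives a $d$-ascent of the sequence $a_t=p_t-1$. So (d2) holds and at least $m$ letters are available from then on. By (L1), the $p_t$ determine the history.

Whether $x$ is blocked depends only on the entries up to $x$, and a permutation avoids $\si_{d+3}$ exactly when no blocked entry is directly followed by a larger one. So the avoiders are built by inserting each new maximum at the front or directly after an unblocked entry. Cutting an avoider after each unblocked entry gives decreasing factors, which we take as the stacks. The pushed entries are the blocked ones, and (U1) and (U2) follow. For example, if $d=2$ then $41253$ gives $41/2/5/3$, with $p_1\ldots p_5=12313$.

Conversely, read the stacks of $\be\in\cL_m$ from left to right, each from the top down. By (L2) the bottom of every stack is unblocked, and each entry was inserted at the front or after a bottom. So we get an avoider with at least $m$ unblocked entries. By (L1) it determines $\be$ one step at a time.
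\end{proof}

Put $\Delta=\sqrt{m\log m}$ and $\Theta(y)=-\zeta y+(D/2)\log^2m$. The following two estimates hold for large $m$, uniformly for $m+4\Delta\le y\le m+6\Delta$.

\begin{prop}
\label{upper}
We have $\sum_{\be\in\cU_m}y^{-|\be|}\le\exp(\Theta(y)+O(\log m))$.
\end{prop}

\begin{prop}
\label{lower}
The $M_N$ can be chosen so that $\sum_{\be\in\cL_m}y^{-|\be|}\ge\exp(\Theta(y)-O(\log m))$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{PerThm}, given the propositions]
At most $m^n$ histories of length $n$ have $m$ stacks, so those with $m\le\sqrt n$ are negligible. For $\sqrt n<m\le n$, Proposition~\ref{upper} bounds the number in $\cU_m$ by $y^ne^{-\zeta y}\,n^{(D/2)\log n+O(1)}$. Since $y^ne^{-\zeta y}\le(n/e\zeta)^n$, Stirling's formula gives the upper bound.

For the lower bound take $y=m+5\Delta$. Applying Proposition~\ref{upper} at $y-\Delta$, the members of $\cU_m$ longer than $\zeta y+C\Delta$ contribute at most
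$$
(1-\Delta/y)^{\zeta y+C\Delta}\,e^{\Theta(y-\Delta)+O(\log m)}\le e^{\Theta(y)-C\Delta^2/y+O(\log m)}
$$
to $\sum y^{-|\be|}$. Using $y+\Delta$, the same holds for those shorter than $\zeta y-C\Delta$. Fix $C$ large. By Proposition~\ref{lower}, there is an $\ell$ with $|\ell-\zeta y|\le C\Delta$ such that $\cL_m$ has at least $y^\ell e^{\Theta(y)-O(\log m)}$ members of length $\ell$. Given $n$, choose the largest $m$ with $\zeta y+C\Delta\le n$. Then $n-\ell$ and $n-\zeta y$ are nonnegative and $O(\Delta)$. It follows that $m^{n-\ell}=y^{n-\ell}n^{O(1)}$ and $y^ne^{-\zeta y}=(n/e\zeta)^nn^{O(1)}$. Lemma~\ref{enc} finishes the proof.
\end{proof}

\section{Diagrams}
\label{dia}

We prove Proposition~\ref{upper} by dismantling a history from its largest entries down, keeping a record of what (U2) says about the entries which remain. We first need a crude bound. Let $K=d^d2^{d+1}$.

\begin{lem}
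\label{crude}
At most $K^n$ permutations of $[n]$ have no blocked entry. In particular, $\#\cC_n\le K^n$.
\end{lem}
\begin{proof}
Define the {\em height} of an entry $x$ as follows. A left-to-right maximum has height $d$. Otherwise let $F(x)$ be the factor strictly between $x$ and the nearest larger entry on its left. The height of $x$ is then $\min(d,h+1)$, where $h$ is the largest height in $F(x)$, or $0$ if $F(x)$ is empty. By induction, $F(x)x$ has an increasing subsequence whose length is the height of $x$. Call entries of height $d$ {\em tall}. In a factor avoiding $12\ldots d$, every tall entry must be a left-to-right maximum of that factor, so there are at most $d-1$ of them.

Let $\pi$ have no blocked entry and let $\pi_t$ be its restriction to $[t]$. Say that $t$ is the $r_t$th tall entry of $\pi_t$. Deleting $t$ lowers no height, and can only affect those $x$ for which $F(x)$ is everything between $t$ and $x$. If such an $x$ is not tall, then its height is a strict record among the heights to the right of $t$. At most $d-1$ such records are less than $d$. So the word of heights of $\pi_t$ and the number $r_t$ determine the position of $t$, and leave at most $d^{d-1}$ choices for the word of heights of $\pi_{t-1}$.

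Since $t$ is not blocked, the first paragraph gives $r_t\ge r_{t-1}-(d-1)$. Thus $r_t+dt$ is strictly increasing with values in $[(d+1)n]$, and there are at most $2^{(d+1)n}$ sequences $r_1\ldots r_n$. There are at most $d^n$ words of heights for $\pi_n$, and the bound follows.
\end{proof}

Let $\be$ be a history of length $n\ge1$ satisfying (U1) and (U2). Let $t_0$ be its last pushed entry, or $1$ if there is none. The entries $t_0,\ldots,n$ are the tops of distinct stacks. Take the largest $s\in[t_0,n]$ such that all of $t_0,\ldots,s-1$ are to the left of all of $s,\ldots,n$. We call $\{s,\ldots,n\}$ the {\em cluster} of $\be$, and the position of its rightmost stack the {\em reach} of $\be$. Let $b$ be the number of stacks to the left of the cluster, and let $\be'$ be $\be$ with the entries of the cluster deleted. We have the following properties.
\begin{enumerate}
\item[(C1)] If $s>t_0$, then $\be'$ has as many pushes as $\be$ and reach at most $b$. If $s=t_0>1$, then $\be'$ has one push fewer and reach greater than $b$. If $s=1$, then $\be'$ is empty.
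\item[(C2)] The pattern of the cluster has no blocked entry. If it has length two, it is $21$.
\item[(C3)] The tops of the stacks between two neighboring stacks of the cluster form a pattern in $\cC$.
\end{enumerate}
The middle case of (C1) holds because $p_{s-1}\ge p_s>b$, and the others are clear. Property (C2) follows from (U2) and the maximality of $s$. For (C3), maximality also shows that some $t\in[s+1,n]$ is to the left of the stacks in question while $t-1$ is to their right. So these stacks, with their present tops, were in the window of step $t$.

A {\em diagram} $w$ is a row of $|w|$ cells, some of which are grouped into disjoint {\em chains}. A chain is any nonempty set of cells equipped with a linear order and with an integer $\nu$, at least its size, called its {\em initial size}. The other cells are {\em free}. A history {\em fits} $w$ if it has $|w|$ stacks and the tops corresponding to each chain are ordered as that chain is.

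Let $A=64K(D+2)$ and let $\ep>0$ be small. A chain and its cells are {\em heavy} if $\ep\nu\ge A$. All other chains and cells, including the free cells, are {\em light}. The {\em gaps} of a set $S$ of cells are the $\#S-1$ intervals, possibly empty, strictly between neighboring members of $S$. The {\em recorded} cells of a gap are as follows. If all its cells are free, they are all recorded. Otherwise its light cells are recorded if there are at least $\ep^{-2}$ of them, and nothing is recorded if there are fewer. A {\em move} on $w$ consists of
\begin{enumerate}
\item[(M1)] a nonempty set $S$ of cells meeting every chain in an upper set,
\item[(M2)] a pattern of length $\#S$ as in (C2), and
\item[(M3)] for each gap of $S$, an ordering of its recorded cells by a pattern in $\cC$.
\end{enumerate}
Its result $w'$ is obtained by deleting $S$, taking the recorded cells out of their old chains, and making each nonempty set in (M3) a new chain whose initial size is its size. Let $w^+$ be $w'$ with a free cell put in the place of that member of $S$ which is smallest in (M2).

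Suppose $\be$ fits $w$ and has reach $a$. By (C2) and (C3), its cluster determines a move with $\max S=a$ and $\min S=b+1$. The history $\be'$ fits $w^+$ if $s$ was pushed, and fits $w'$ otherwise. The move and $\be'$ determine $\be$.

For a chain of size $h$ and initial size $\nu$, put
$$
\rho(h,\nu)=\frac{\min(h,\ep^{-2})}{1+\min(\ep\nu,A)},\qquad
\phi(h,\nu)=\prod_{i=1}^h\frac1{\rho(i,\nu)}.
$$
Thus $\phi$ is an inflated version of the probability $1/h!$ of a given order. Let $\Phi_\ep(w)$ be the product of $\phi$ over the chains of $w$. Given positive $z,\xi,\ka$, define $V(w,a)$ for $0\le a\le|w|$ by $V(w,0)=\xi^{|w|}\Phi_\ep(w)$ and
\begin{equation}
\label{Vdef}
V(w,a)-V(w,a-1)=\ka\sum_{\text{moves with }\max S=a}z^{\#S}\,V(w',\min S-1).
\end{equation}

\begin{lem}
\label{sweep}
There are constants $C,\ep_0>0$ with the following property. Put $\la=z/\xi$, $\mu=\ka\la$ and $k=|w|$. Suppose that $\ep\le\ep_0$, $\la\le\ep^8$, $\ka\le1$ and $\ep e^{-\mu/5}\le\ep'\le\ep$, and that $\ka\ge1/2$ or $\la k\le2$. Then
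$$
V(w,k)\le\big(\xi+\ka z(1+\la(D+C\ep))\big)^k\,\Phi_{\ep'}(w).
$$
\end{lem}
\begin{proof}
Iterating~\eqref{Vdef} writes $V(w,k)$ as a sum over sequences of moves, each strictly to the left of the one before. A move does not change whether the cells to its left are free, light or heavy. For a cell, let $\rho$ be the value $\rho(h,\nu)$ of its chain in $w$, or $1$ if it is free. Removing the cell from its chain at any stage multiplies $\Phi_\ep$ by at most $\rho$. For light cells $\rho\le\ep^{-1}$.

We first find the factor contributed by a gap with $f$ light cells, summed over the choices in (M3). For $f\ge\ep^{-2}$ we have $\phi(f,f)\le(e(1+A)\ep^2)^f$. For smaller $f$ we have $\phi(f,f)\le(1+\ep f^2(1+A)^f)/f!$. A gap of free cells contributes $\#\cC_f\,\phi(f,f)$, and by Lemma~\ref{crude}
$$
\sum_f\#\cC_f\,\phi(f,f)\le D+O(\ep),\qquad\sum_ff\,\#\cC_f\,\phi(f,f)=O(1).
$$
Any other gap contributes $1$ if $f<\ep^{-2}$, and at most $K^f\ep^{-f}\phi(f,f)\le2^{-f}$ otherwise. So every gap contributes at most a number $g_f$, where for small $\ep$
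\begin{equation}
\label{gf}
g_f\le D+1,\qquad\sum_fg_f=O(\ep^{-2}),\qquad\sum_f(f+2)g_f=O(\ep^{-4}).
\end{equation}
Give a set $S$ the weight $\ka\la^{\#S}\prod_S\rho$, multiplied by the number of choices in (M2) and by the contributions of its gaps. Then $V(w,k)/V(w,0)$ is at most the sum, over the families of sets $S$ which can occur, of the products of their weights. We bound this by a product of three factors.

\smallskip
{\em Sets of two or more light cells.} These give at most the exponential of the sum of their weights. Pairs spanning only free cells have total weight at most $k\mu\la(D+O(\ep))$. At most $f+2$ pairs with $f$ light cells in their gap span a given chained cell. So the remaining pairs have weight $O(\mu\la\ep^{-6})=O(\mu\ep^2)$ for each chained cell. Adding one more light cell at a given end of a set, in all possible ways, costs
\begin{equation}
\label{onemore}
K\la\ep^{-1}\sum_fg_f=O(\la\ep^{-3})\le1/2.
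\end{equation}
Hence the sets of size at least three have total weight $O(k\mu\la^2\ep^{-7})=O(k\mu\la\ep)$.

\smallskip
{\em Sets containing a heavy cell.} Let $w$ have $\ell$ heavy cells. They are never recorded, so the ones used form an upper set in each heavy chain. To describe the sets, attach to each heavy cell used a string of light cells on either side, and say whether it lies in the same set as the previous heavy cell used. By~\eqref{gf} and~\eqref{onemore}, this costs at most $K\la\rho\cdot2\cdot2\cdot(D+2)=A\la\rho/16$ for each such cell. Summing a geometric series for each chain, and using $\rho\le h/A$, gives at most $e^x$ where $x=\la\ell/8$. Every nonempty family also has a factor $\ka$. As $\ka\ge1/2$ or $x\le1$, the total is at most
$$
1+\ka(e^x-1)\le e^{2\ka x}=e^{\mu\ell/4}.
$$

{\em Light singletons.} Fix the sets of the first two kinds. Each free cell gives at most $1+\mu$. In a light chain, the singletons form an upper set among the cells which are neither used nor recorded by the fixed sets. For such a chain $\rho=(1-\theta)h$, where $\theta=\ep\nu/(1+\ep\nu)\ge\ep/2$. So it gives at most $(1-\mu\rho)^{-1}\le\exp(\mu(1-\theta)h+O(\mu\ep^2))$.

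\smallskip
Multiplying, and letting sums run over the light chains, we get
$$
\frac{V(w,k)}{V(w,0)}\le(1+\mu)^k\exp\Big(k\mu\la(D+O(\ep))-\mu\sum\theta h-\tfrac34\mu\ell+O(\mu\ep^2)\big(\ell+\textstyle\sum h\big)\Big).
$$
Between $\ep'$ and $\ep$, the derivative of $\log\phi$ with respect to $\log\ep$ is at most $\theta h$ for a light chain and $3h$ for a heavy one. So $\Phi_\ep(w)\le\Phi_{\ep'}(w)\exp(\frac\mu5(\sum\theta h+3\ell))$. For small $\ep_0$ the terms involving chains have a nonpositive total, and the lemma follows.
\end{proof}

The telescoping in the next proof is an inequality version of the iterated kernel method of~\cite{BMCDK}. The numbers $c_j$ play the part of the products $\prod_{i\le j}(1-(1-z)^i)$ in Zagier's series~\cite{Zag}.

\begin{proof}[Proof of Proposition~\ref{upper}]
Let $z=1/(y-1)$, $L=\log(1/z)$ and $\eta=1-zm$. Then $3\sqrt{zL}\le\eta=O(\sqrt{zL})$. Shrink $\ep_0$ so that $\ep_0^8(D+C\ep_0)\le1/2$. Put $\xi_0=z\ep_0^{-8}$ and
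$$
\xi_{j+1}=\xi_j+\ka_jz\big(1+\la_j(D+C\ep_j)\big),\qquad\la_j=z/\xi_j,\qquad\ep_j=\max(\la_j,\sqrt z)^{1/8}.
$$
Here $\ka_j=1$ for $j<j_0$ and $\ka_j=1-\xi_j$ for $j\ge j_0$, where $j_0$ is the first index with $\xi_j\ge\sqrt z$. The $\xi_j$ increase to $1$ geometrically, so $c_j=\xi_1\cdots\xi_j$ has a positive limit $c_\infty$. Let $V_j$ be $V$ for the parameters with index $j$, and let $U_j(w)=V_j(w,0)$. For $|w|\le m$, Lemma~\ref{sweep} gives
\begin{equation}
\label{VU}
V_j(w,|w|)\le U_{j+1}(w).
\end{equation}
For $j\ge j_0$ the value $\ep_j$ is constant. So the moves are the same for all these $j$, and so is $\Phi=\Phi_{\ep_j}$.

Choose $j$ with $s=1-\xi_j\in[\eta/3,\eta/2]$. Then $\log(c_j/c_\infty)\ge\sum_{i>j}(1-\xi_i)\ge s/z-O(1)$ and $m\log\xi_j\ge-(1-\eta)(s+s^2)/z$. Thus $\log(c_j\xi_j^m/c_\infty)\ge2\eta^2/(9z)-O(1)\ge2L-O(1)$. Since $s\ge\sqrt z$, we obtain, for all $|w|\le m$ and all $b$,
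\begin{equation}
\label{left}
c_\infty\Phi(w)\le z\sum_{j\ge j_0}c_j\ka_jV_j(w,b).
\end{equation}

Give $\be$ the weight $y^{-|\be|}$. Consider the histories satisfying (U1) and (U2) which fit $w$ and have reach $a$, where $|w|\le m$. We claim that, for $j<j_0$, those with exactly $j$ pushes have weight at most
$$
c_j\big(V_j(w,a)-V_j(w,a-1)\big),
$$
and that those with at least $j_0$ pushes have weight at most the sum of this expression over $j\ge j_0$. We induct on a bound for the length. Fix a move, put $b=\min S-1$, and use (C1) and~\eqref{VU} to bound the weight of the possible $\be'$.

First let $j<j_0$. The $\be'$ with $j$ pushes have weight at most $c_j(V_j(w',b)-U_j(w'))$. Those with $j-1$ pushes have weight at most $c_{j-1}U_j(w^+)=c_jU_j(w')$. When $j=0$, the term $U_0(w')$ accounts for the empty history instead. The total is at most $c_jV_j(w',b)$, and~\eqref{Vdef} gives the claim.

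Now consider histories with at least $j_0$ pushes. The corresponding bound is
$$
c_{j_0}U_{j_0}(w')+\sum_{j\ge j_0}c_j\big(V_j(w',b)-U_j(w')+U_{j+1}(w^+)-V_j(w^+,b)\big).
$$
The extra cell of $w^+$ is free and lies beyond position $b$. So $V_j(w^+,b)=\xi_jV_j(w',b)$ and $c_jU_{j+1}(w^+)=c_{j+1}U_{j+1}(w')$. The $U$ terms telescope, leaving
$$
\sum_{j\ge j_0}c_j\ka_jV_j(w',b)+c_\infty\Phi(w')\le(1+z)\sum_{j\ge j_0}c_j\ka_jV_j(w',b)
$$
by~\eqref{left}. As $(1+z)y^{-\#S}\le z^{\#S}$, the claim again follows from~\eqref{Vdef}.

Taking $w$ to be $m$ free cells and summing over $a$ yields
\begin{equation}
\label{total}
\sum_{\be\in\cU_m}y^{-|\be|}\le\sum_{j\ge0}c_j(\xi_{j+1}^m-\xi_j^m)\le mz^{-2}\sup_{j\ge1}c_j\xi_j^m.
\end{equation}
Let $q(x)=\log(1/x)/(1-x)$, which is decreasing with $\int_0^1q=\zeta$. The recursion gives
$$
\log\frac1{\xi_i}\ge q(\xi_i)(\xi_{i+1}-\xi_i)\Big(\frac1z-\frac{D+C\ep_i}{\xi_i}-\frac{\xi_i}{z}\one_{i<j_0}\Big).
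$$
Sum over $i\in[j]$ and compare with integrals of monotone functions, the mesh being at most $2z$. We have $\int_{\xi_0}^1q(x)\,dx/x=L^2/2+O(L)$. The terms containing $\ep_i\le(z/\xi_i)^{1/8}+z^{1/16}$ total $O(L)$, as do those containing $\one_{i<j_0}$. Therefore
$$
\log c_j\le-\frac1z\int_0^{\xi_j}q+\frac D2L^2+O(L).
$$
Finally, for $x=e^{-u}$,
$$
(1-\eta)\log x-\int_0^xq=-\zeta+\int_0^u\Big(\frac t{e^t-1}-1+\eta\Big)dt\le-\zeta+O(\eta^2).
$$
So $\log(c_j\xi_j^m)\le-\zeta/z+DL^2/2+O(L)$, and~\eqref{total} completes the proof.
\end{proof}

\section{Skeletons}
\label{ske}

We prove Proposition~\ref{lower} by first building histories whose windows are all empty and then widening the windows. In this section $z=1/y$ and $L=\log y$. For $N\in[m]$ put
$$
v_N=v(zN),\qquad\la_N=v_N/N=z(e^{v_N}-1).
$$
Both decrease with $N$. The first $N$ with $\la_N\le1$ is $N_0=\lceil\log(1+1/z)\rceil$, and $v_{N_0}=L+O(1)$. Set $M_N=\lceil\log(1/\la_N)\rceil$ for $N\ge N_0$, and $M_N=0$ for smaller $N$. Then $M_N$ is weakly increasing and $O(L)$. For large $m$ we have $2M_N+1\le N/2$ when $N\ge N_0$. With sums over $N_0\le N\le m$,
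\begin{equation}
\label{sums}
(N_0-1)L+\sum v_N\le\frac\zeta z,\qquad\sum\la_N\ge\frac{L^2}2-O(L),\qquad\sum(M_N+1)\la_N^2=O(L).
\end{equation}
The first follows from~\eqref{vfacts} and the fact that $v_N>L$ for $N<N_0$. For the second, compare with $\int v\,dN/N$ and use $|dN|/N\ge(1-1/v)|dv|$. The third holds because $\la_N\le N_0/N$.

A {\em skeleton} is a history with $m$ stacks whose last step opens a stack, which has $p_t=t$ for $t<N_0$, and in which each later step $t$, of level $N$, is one of the following:
\begin{enumerate}
\item[(S1)] a rise which opens a stack,
\item[(S2)] a {\em flat}, which opens a stack with $p_t=p_{t-1}$ and does not directly follow a flat, or
\item[(S3)] a {\em fall}, which is a push with $p_t<p_{t-1}-2M_N$.
\end{enumerate}

We {\em mark} stacks as the skeleton is built. The first $N_0-1$ stacks opened are marked. After a flat or fall $t$, we mark the stacks of $t-1$ and $t$. After a flat we also mark the $M_N$ stacks immediately to the left of $t$, or as many as exist. The {\em zone} $Z_t$ of a flat $t$ is the longest interval of at most $M_N$ stacks immediately to the left of $t$ at step $t$ which were unmarked before that step and do not contain two consecutive integers. Let $r_t$ be its length. Zones are disjoint. At step $t$ the stacks of $Z_t$ are singletons, and for each entry $s$ of $Z_t$ both step $s$ and step $s+1$ are rises. Write $D^{(r)}=\sum_{f\le r}\#\cC_f/f!$.

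\begin{lem}
\label{sym}
We have
$$
\sum_{\be\in\cL_m}z^{|\be|}\ge\sum_{\text{\rm skeletons }\be}z^{|\be|}\prod_{\text{\rm flats }t}D^{(r_t)}.
$$
\end{lem}
\begin{proof}
Let $X_t$ be the number of $f\in\{0,\ldots,r_t\}$ such that the last $f$ entries of $Z_t$ form a pattern in $\cC$. Choose such an $f$ for each flat and replace $p_t$ by $p_t-f$. Keep all other $p_s$, and keep the set of opening steps. The change at $t$ only rearranges stacks which are marked at step $t$, so later zones are unaffected. A rise after $t$ stays a rise, and a fall after $t$ still drops by more than $M_{N+1}$. So the result lies in $\cL_m$. The skeleton is recovered by resetting $p_t=p_{t-1}$ at every special step. Each skeleton thus accounts for $\prod X_t$ members of $\cL_m$.

Next, fix a flat $t$ of a skeleton. Permute the entries of $Z_t$ among their places in the row at step $t$, and keep $p_s$ for $s\ge t$. Since $Z_t$ is an interval, only the $p_s$ with $s\in Z_t$ change, each by the change in the number of smaller entries of $Z_t$ to its left. For such $s$ we have $s\pm1\notin Z_t$, so steps $s$ and $s+1$ are still rises. Hence we get a skeleton with the same types of steps. Earlier marks and zones are unchanged, since the stacks examined at an earlier flat were all marked and so lie outside the interval $Z_t$. The set $Z_t$ is unchanged. Later zones are unchanged because $Z_t$ gets marked.

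So the skeletons fall into classes within which the zones, fixed as sets, take all orders independently. The average of $\prod X_t$ over a class is $\prod D^{(r_t)}$.
\end{proof}

We estimate the last sum by the standard method of changing measure and applying Jensen's inequality. Build a random skeleton as follows. At a step $t\ge N_0$ of level $N$, drop the subscripts from $v_N,\la_N,M_N$ and write $p=p_{t-1}$, $p'=p_t$. Let $\chi=0$ if the previous step was a flat and $\chi=1$ otherwise. Choose a {\em jump} $J$ with probability proportional to $D\chi$ for $J=0$, and to $e^{-\la J}$ for $1\le J<N-2M$. Let $Q$ be the sum of these weights. If $p+J\le N$, open a stack with $p'=p+J$. Otherwise fall to $p'=p+J-N$. Stop when there are $m$ stacks.

Unlabeled sums below run over these random steps. Two successive falls have jumps adding to more than $N$, while $\Pr(J\le N/2)\ge1/2$. So, given any past, the expected number of further steps at any one level is at most $8$. We use this freely to pass from sums over steps to sums over levels.

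If $v<1$ then each jump has probability $O(1/N)=O(z)$. If $v\ge1$ then $Q\asymp1/\la$. Since $M\la=O(1)$, summing geometric series in this case gives, conditionally on the past,
\begin{equation}
\label{jump}
\begin{gathered}
\Pr(J=i)=O(\la e^{-\la i}),\qquad e^{-\la i}=O(\Pr(J\ge i)+1/v),\\
\la\,\bE J=1+O(\la+1/v),\qquad\la^2\,\bE J^2=O(1).
\end{gathered}
\end{equation}
The second line is trivially true for $v<1$ as well.

Let $x=p/N$, and let $x'$ be $p'$ divided by the next level. Then $\one_{\rm fall}\le J/N+x-x'$. Let $g$ be a positive decreasing function of the level. Summing by parts over the steps after any given moment, at which the level is $N_1$, gives
\begin{equation}
\label{falls}
\bE\sum g(N)\one_{\rm fall}=O\Big(g(N_1)+\sum_{N\ge N_1}g(N)/v_N\Big).
\end{equation}
In particular $\bE\sum\la\one_{\rm fall}=O(L)$.

\begin{lem}
\label{entropy}
If the random skeleton $\be$ has $F$ flats, then
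$$
\bE\log\frac{z^{|\be|}D^F}{\Pr(\be)}\ge-\frac\zeta z+\frac D2L^2-O(L).
$$
\end{lem}
\begin{proof}
The logarithm equals $-(N_0-1)L+\sum\log(zQe^{\la J})$. We have $z(1-e^{-v})=\la e^{-v}$ and $\sum_{J=1}^Ne^{-\la J}=(1-e^{-v})/(e^\la-1)$. The last $2M+1$ terms of this sum, which are missing from $Q$, total $O(Le^{-v})$. So $zQe^v\ge1-\la/2+D\chi\la-O(zL)$, and
$$
\log(zQe^{\la J})\ge-v+\la J+(D\chi-\tfrac12)\la-O(\la^2+zL).
$$
Also $\la J=\la(p'-p)+v\one_{\rm fall}$, and exactly one step of each level is not a fall. A flat has probability $O(\la+1/N)$, so replacing $\chi$ by $1$ costs $O(L)$ in expectation. By~\eqref{sums}, it is now enough to show that
\begin{equation}
\label{half}
\bE\sum\la(p'-p)\ge\tfrac12\,\bE\sum\la-O(L).
\end{equation}

We have $\la_{N-1}-\la_N\ge\la_N/N$. Summation by parts therefore gives
$$
\sum\la(p'-p)\ge\sum\la x-\sum\la\one_{\rm fall}-O(L).
$$
Let $\psi(x)=x(1-x)$ and $h=J/N$. At every step
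$$
\psi(x')\ge\psi(x+h)-1/N=\psi(x)+(1-2x)h-h^2-1/N,
$$
because $\psi(x+h)\le0$ at a fall. Multiply by $\la v$ and take conditional expectations. By~\eqref{jump},
$$
\la(1-2x)\le\la v\,\bE\big(\psi(x')-\psi(x)\big)+O(\la^2+1/N).
$$
Since $\la v$ decreases from a value which is $O(L)$, another summation by parts shows that $\bE\sum\la(1-2x)\le O(L)$. This proves~\eqref{half}.
\end{proof}

\begin{lem}
\label{short}
We have $\bE\sum_{\text{\rm flats }t}\log(D/D^{(r_t)})=O(L)$.
\end{lem}
\begin{proof}
By Lemma~\ref{crude}, $\log(D/D^{(r)})=O(e^{-r})$. The expected number of flats with $v<1$ is $O(1)$, so we consider only levels with $v\ge1$. The flats with $r_t=M$ contribute $O(\sum_N\la_N^2)=O(L)$. It remains to show, for each $r\ge1$, that the expected number of flats with $r_t<r\le M$ is $O(r^2L)$.

Declare a stack a {\em defect} when it gets marked, or when it is opened by a jump $J\le r$. Add a fictitious defect in position $0$, present from the start. Assign to each defect the value $\la_{N_1}$, where $N_1\ge N_0$ is the level of the first random step after it is declared. By~\eqref{sums}, \eqref{jump} and~\eqref{falls}, the expected sum of these values is $O(rL)$.

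Let $t$ be a flat with $r_t<r\le M$. The expected number of flats directly preceded by a jump $J\le r$ is $O(rL)$, so suppose that step $t-1$ had $J>r$. Then one of the $r$ positions immediately to the left of $t-1$ holds a defect declared before step $t-1$. Indeed, step $t-1$ marks nothing to the left of $t-1$. And if $s-1$ and $s$ are unmarked entries in these positions, then step $s$ had a jump less than $r$.

Fix a defect and consider a later step, before which the defect is in position $b$. Take $i\in[N]$ with $p+i\equiv b+1\pmod N$, and say that the step {\em passes} the defect if $J\ge i$. For this step to be the step $t-1$ above, we need $i\le J<i+r$, and a flat must follow. By~\eqref{jump}, this has conditional probability
$$
O\big(r\la^2(\Pr(\text{pass})+1/v)\big).
$$
A sequence of steps with no fall passes the defect at most once. So the sum of $\la^2\one_{\rm pass}$ over later steps is at most $\la_{N_1}^2+2\sum\la^2\one_{\rm fall}$. By~\eqref{falls}, the expected number of flats charged to this defect is
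$$
O\Big(r\la_{N_1}^2+r\sum_{N\ge N_1}v_N/N^2\Big)=O(r\la_{N_1}).
$$
Summing over the defects gives $O(r^2L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
The right side of Lemma~\ref{sym} is the expectation of $z^{|\be|}\prod D^{(r_t)}/\Pr(\be)$. By Jensen's inequality and Lemmas~\ref{entropy} and~\ref{short}, its logarithm is at least $-\zeta/z+DL^2/2-O(L)$.
\end{proof}

\section{Posets}
\label{pos}

From now on $d\ge2$. A {\em profile} is a weakly increasing, unbounded function $f$ from the nonnegative integers to themselves such that
\begin{enumerate}
\item[(P1)] $f(0)=f(1)=0$, and
\item[(P2)] $1\le f(i)<i$ for $i\ge2$.
\end{enumerate}
Exponents on functions denote iteration. A pair $(b,b')$ of positive integers is a {\em cut} for $f$ if $b'>f^{d-1}(b)$. In particular, it is a cut whenever $b'\ge b$. Let $B_h(u)$ be the $h\times h$ matrix with entry $u$ at the cuts and $1$ elsewhere. Given a real $y>h$, let $u(h)$ be the unique $u>1$ for which $B_h(u)$ has spectral radius $y$. For $h\ge y$ put $u(h)=1$. Define
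$$
E(f,y)=\frac1y\sum_{i\ge2}\log u(f(i)),\qquad E_d=\liminf_{y\to\infty}\ \inf_fE(f,y).
$$

\begin{thm}
\label{PosThm}
For $d\ge2$ the limit $\ga_d=\lim_{n\to\infty}(\#\Av_n(P_{d+3})/n!)^{1/n}$ exists and equals $1/E_d$. Moreover,
$$
6/\pi^2<\ga_2\le\ga_3\le\cdots<1\qquad\text{and}\qquad1-\ga_d\sim2/d\quad\text{as }d\to\infty.
$$
\end{thm}

Claesson and Linusson~\cite{CL} showed that factorial posets on $[n]$ are in bijection with the sequences $a_1\ldots a_n$ satisfying $0\le a_t<t$, the set of elements below $t$ being $[a_t]$. Put $M(x)=\max_{t\le x}a_t$ and $M(0)=0$. An element has $j$ below it but not $j+1$ exactly when its term is $j$. The largest possible first element of a chain $i_1<_P\cdots<_Pi_{d+1}=j$ is $M^{d-1}(a_j)$, where the value $0$ means that there is no such chain. It follows that $P$ avoids $P_{d+3}$ if and only if
\begin{equation}
\label{crit}
a_{j+1}\ge M^{d-1}(a_j)\quad\text{for every $j\ge1$ which occurs among }a_1,\ldots,a_n.
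\end{equation}
In particular, $\Av_n(P_{d+3})\subseteq\Av_n(P_{d+4})$.

The next lemma is the eigenvector form of the classical solution to Simon Newcomb's problem on descents in words.

\begin{lem}
\label{newc}
Let $h<y$, and split $[h]$ into consecutive intervals of sizes $w_1y,\ldots,w_ry$. Suppose $(b,b')$ is a cut whenever $b$ and $b'$ are in the same interval. If $s>0$ and
$$
\sum_j(sw_j+s^2w_j^2/2)\ge\log(1+s),
$$
then $u(h)\le1+s$.
\end{lem}
\begin{proof}
Let $u=1+s$. We must show that $B_h(u)$ has spectral radius at least $y$. If some $sw_j\ge1$, then a diagonal block already does. Otherwise let $\psi_j=\prod_{i<j}(1-sw_i)>0$, so that $u\psi_{r+1}\le1$ by hypothesis. Apply $B_h(u)/y$ to the vector equal to $\psi_j$ on the $j$th interval. Since $w_i\psi_i=(\psi_i-\psi_{i+1})/s$, each resulting entry in the $j$th interval is at least $(1-\psi_j+u(\psi_j-\psi_{r+1}))/s\ge\psi_j$.
\end{proof}

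Using intervals of size one for the upper bound, and row sums for the lower one, we get
\begin{equation}
\label{ubounds}
\log(y/h)\le\log u(h)\le v(h/y)\qquad(h<y).
\end{equation}
Hence $1\le E_d\le\zeta$. The entries of the positive right eigenvector of $B_h(u)$ are within a factor $u$ of each other, since the rows are. So for $h\le y$, the sum of $u(h)^{\text{number of cuts}}$ over the words in $[h]^\ell$ is at most $u(h)y^\ell$, where we count cuts between adjacent letters. Splitting a word at these cuts gives its {\em factors}, and therefore
\begin{equation}
\label{words}
\#\{\text{words in $[h]^\ell$ with $s$ factors}\}\le y^\ell\,u(h)^{2-s}.
\end{equation}

\begin{lem}
\label{PosUp}
We have $\limsup(\#\Av_n(P_{d+3})/n!)^{1/n}\le1/E_d$.
\end{lem}
\begin{proof}
Let $a_1\ldots a_n$ satisfy~\eqref{crit}. As in~\cite{ZZ}, we replace each term by its rank among the usable values. Let $t_2<\cdots<t_{k-1}$ be the $j\in[n-1]$ for which the inequality in~\eqref{crit} holds, and put $t_1=0$ and $t_k=n$. Define $b_j$ by $a_j=t_{b_j}$. Define a profile by $t_{f(i)}=M(t_i)$ for $2\le i\le k$ and $f(i)=i-1$ for $i>k$. Put $y=f(k)$.

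An index $j\in[n-1]$ is one of the $t_i$ exactly when $b_{j+1}\ge f^{d-1}(b_j)$. So $f$ and the word $b_1\ldots b_n$ determine the poset. The $i$th {\em segment} of the word, in positions $t_{i-1}+1,\ldots,t_i$, is decreasing with letters at most $f(i)$. Start a new {\em piece} at this segment if $f(i)>f(i-1)$, or if its first letter does not form a cut with the preceding letter $b$. Its first letter is $f(i)$ in the former case and $f^{d-1}(b)$ in the latter.

There are at most $n4^n$ pairs $(k,f)$. So at most $n4^n3^nn^{n-r}$ posets have $r$ or more pieces. For $r=n/\sqrt{\log n}$ this is smaller than $n!\,c^n$ for every fixed $c>0$ and large $n$. The same is true of the number with $y\le\sqrt n$. Discard both kinds. For the others, there are $e^{o(n)}$ ways to choose the length $\ell$, the number of segments $s$, and the common value $h$ of $f$ for every piece. These data determine $f$.

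Within a piece the segments are the factors. Fix $\de>0$. By~\eqref{vfacts} and~\eqref{ubounds}, there is a $\de'>0$ such that a piece with $h<\de'y$ can be filled in at most $h^\ell\le y^\ell(h/y)^s\le y^\ell u(h)^{-(1-\de)s}$ ways. For the other pieces $u(h)$ is bounded, and we use~\eqref{words}. So the number of words with given data is at most
$$
y^n\exp\big(-(1-\de)yE(f,y)+o(n)\big)\le\Big(\frac n{e(1-\de)E_d}\Big)^ne^{o(n)}.
$$
Now let $\de\to0$.
\end{proof}

\begin{lem}
\label{PosLow}
We have $\liminf(\#\Av_n(P_{d+3})/n!)^{1/n}\ge1/E_d$.
\end{lem}
\begin{proof}
For a profile $F$, call $b_1\ldots b_n$ an {\em $F$-word} if, numbering its factors from $2$, the letters of factor $i$ lie in $[F(i)]$. Let $t_0=t_1=0$, let $t_i$ be the last position of factor $i$, and put $a_j=t_{b_j}<j$. Then $M(t_i)\le t_{F(i)}$, which gives~\eqref{crit}. The $b_j$ can be recovered in order from the $a_j$. So it suffices to construct many $F$-words for a single $F$.

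Write $E=E_d$ and fix a small $\de>0$. There are arbitrarily large $y$, with profiles $f$, such that $E(f,y)\le E+\de^2$ and $E(f,y')\ge E-\de^2$, where $y'=e^{-\de}y$. Fix such a pair, let $k$ be the last index with $f(k)<y'$, and let $R\to\infty$.

Consider the concatenations $\omega_2\ldots\omega_k$ in which $\omega_i$ is a word over $[f(i)]$ starting with $f(i)$ and having exactly $R$ factors. There is a cut at every junction. Let $N_\ell$ be the number of concatenations of length $\ell$. For $h=f(i)$, let $\psi$ be the positive eigenvector of $B=B_h(u(h))$. Run the Markov chain with transition probabilities $B_{bb'}\psi_{b'}/(y\psi_b)$ from $h$ until its $R$th cut, which occurs almost surely. This shows that $\sum_{\omega_i}y^{-|\omega_i|}u(h)^R$ is bounded below independently of $R$. Hence
$$
\sum_\ell N_\ell\,y^{-\ell}\ge\exp(-Ry(E+\de^2)-O(1)).
$$
On the other hand, \eqref{words} with $y'$ in place of $y$ gives $N_\ell\,y^{-\ell}\le O(\ell^k)\exp(-\de\ell-Ry'(E-\de^2))$. So the terms with $\ell>\ell_0=Ry(E+3\de)$ total at most $\exp(-Ry(E+2\de^2)+o(R))$. Thus some $\ell\le\ell_0$ has $N_\ell\ge y^\ell\exp(-Ry(E+\de^2)-o(R))$.

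We now magnify $f$. Let $I_i=\{Ri+1,\ldots,Ri+R\}$. Define $F(b)=\lfloor b/2\rfloor$ for $b\le2R$, and $F(b)=R(f(i)+1)$ for $b\in I_i$ with $i\ge2$. For $b\in I_i$ and $i\ge1$, the value $F^{d-1}(b)$ is $R(f^{d-1}(i)+1)$ if $f^{d-1}(i)\ge1$, and is at most $R$ otherwise. So for $i,i'\ge1$, a pair in $I_i\times I_{i'}$ is a cut for $F$ exactly when $(i,i')$ is a cut for $f$.

Build an $F$-word in three stages. For $2\le i\le2R$, let factor $i$ be a single letter in $(i/4,i/2]$. Consecutive such letters form cuts, and there are at least $(cR)^{2R}$ choices for an absolute constant $c\in(0,1)$. Next, append one of the $N_\ell$ concatenations, with each letter $i$ replaced by any member of $I_i$. Finally, append the letter $R(f(k+1)+1)$, followed by arbitrary letters not exceeding $Ry'$. For $R=\lfloor n/(y(E+3\de)+2)\rfloor$ this gives at least $(Ry')^n(c/y)^{2R}e^{-n-o(n)}$ words of length $n$. So the lower limit is at least
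$$
\frac{y'}{y(E+3\de)+2}\,(c/y)^{2/y}.
$$
Let $y\to\infty$ and then $\de\to0$.
\end{proof}

The profile $f(i)=i-1$ gives the bound $E_d\le\zeta$. We now show that it pays to hold the profile constant over a short interval. In the poset, this creates an antichain of linearly many consecutive labels.

\begin{lem}
\label{strict}
We have $E_d<\zeta$.
\end{lem}
\begin{proof}
Let $x_0=3/(e^3-1)$, so that $v(x_0)=3$, and let $w>0$ be small. Put $h_0=\lfloor x_0y\rfloor$ and $h_1=h_0+\lceil wy\rceil$. Take $f(i)=h_0$ for $h_0<i\le h_1$, and $f(i)=i-1$ for the other $i\ge1$. For $h_1\le h<y$, apply Lemma~\ref{newc} with the interval $(h_0,h_1]$ and all other intervals of size one. It shows that $\log u(h)\le t$ whenever $t>0$ and
$$
\frac hy\ge X(t):=\frac t{e^t-1}-\frac{w^2}2(e^t-1).
$$
The function $X$ is decreasing. Letting $y\to\infty$, and then expanding in $w$, we get
\begin{align*}
E_d&\le\int_0^{x_0}v(x)\,dx+3w+\int_0^\infty\max(X(t)-x_0-w,0)\,dt\\
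&=\zeta+\frac{w^2}2\Big(|v'(x_0)|-\int_0^3(e^t-1)\,dt\Big)+o(w^2).
\end{align*}
But $|v'(x_0)|=(e^3-1)^2/(2e^3+1)<9$, while the last integral is $e^3-4>16$.
\end{proof}

\begin{lem}
\label{larged}
As $d\to\infty$ we have $E_d=1+(2+o(1))/d$.
\end{lem}
\begin{proof}
For the upper bound put $h_r=\lceil(r/d)^2y\rceil$. Take $f(i)=h_r$ for $h_r<i\le h_{r+1}$ and $1\le r<d$, and $f(i)=i-1$ for the other $i\ge1$. Then $f^{d-1}(b)\le h_1$ for $b\le h_{d-1}$. So row sums give $u(h_r)\le y/(h_r-h_1)$ for $2\le r<d$. Using~\eqref{ubounds} for $i\le h_2$,
$$
E_d\le\sum_{r=2}^{d-1}\frac{2r+1}{d^2}\log\frac{d^2}{r^2-1}+O\Big(\frac{\log d}{d^2}\Big)=1+\frac2d+O\Big(\frac{\log d}{d^2}\Big).
$$

For the lower bound, fix a small $\de>0$, and let $f$ be any profile and $y$ be large. By~\eqref{ubounds},
\begin{equation}
\label{Elow}
yE(f,y)\ge y-O(\log y)+\sum_{2\le i\le y}\Big(\log\frac i{f(i)}+\log\frac{f(i)\,u(f(i))}y\Big),
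\end{equation}
and all the logarithms in the sum are nonnegative. Let $b_0=\lfloor(1-\de)y\rfloor$ and $b_r=\max(1,f^r(b_0))$.

Suppose first that $b_{d-1}\le\de y$. The indices $b_{r+1}<i\le b_r$ contribute at least
$$
\int_{b_{r+1}}^{b_r}\log(x/b_{r+1})\,dx\ge2\big(\sqrt{b_r}-\sqrt{b_{r+1}}\big)^2,
$$
since $\log t\ge2-2/\sqrt t$. By the Cauchy--Schwarz inequality, the sum in~\eqref{Elow} is at least $2y(\sqrt{1-\de}-\sqrt\de)^2/(d-1)-o(y)$.

Suppose instead that $b_{d-1}>\de y$. For $(1-\de/2)y\le h\le(1-\de/4)y$, at least $\de^2y^2/3$ entries of $B_h(u)$ equal $1$, and $u=u(h)\ge1+\de/4$. Each row sum of $B_h(u)^2$ is at most $u$ times the sum of the entries of $B_h(u)$. So $y^2\le(1-c)u^2h^2$, where $c>0$ depends only on $\de$. Hence, for each $i$ between $(1-\de/3)y$ and $(1-\de/4)y$, one of the two logarithms in~\eqref{Elow} exceeds a positive constant depending only on $\de$. For large $d$ the sum then exceeds $2y/d$. Letting $\de\to0$ finishes the proof.
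\end{proof}

\begin{proof}[Proof of Theorem~\ref{PosThm}]
Lemmas~\ref{PosUp} and~\ref{PosLow} give $\ga_d=1/E_d$. Then Lemma~\ref{strict} gives $\ga_d>6/\pi^2$, and Lemma~\ref{larged} gives $1-\ga_d\sim2/d$. The $\ga_d$ weakly increase by~\eqref{crit}. They are less than $1$ for large $d$, and so for all $d$.
\end{proof}

\section{Comments and open questions}
\label{coq}

\subsection{The polynomial factor}

Theorem~\ref{PerThm} determines the number of permutations only up to a power of $n$. The first $O(\log n)$ entries already affect this power, and our proofs treat them crudely.

\begin{question}
Does the exponent $O(1)$ in the formula for $\#\Av_n(\si_{d+3})$ converge when $d\ge2$? If it does, what is its limit?
\end{question}

\subsection{Optimal profiles}

We have no closed form for $\ga_d$. The profile in Lemma~\ref{strict} is constant on only one interval, while the one in Lemma~\ref{larged} is a staircase.

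\begin{problem}
Describe the profiles which approach the infimum $E_d$, and evaluate $\ga_2$.
\end{problem}

\end{document}
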